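\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A weighted central limit theorem for quadratic twists]{A Weighted Central Limit Theorem for Quadratic Twists of Modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that the logarithms of the central values of quadratic twists of a modular $L$-function follow a Gaussian law, with error $O((\log\log X)^{-1/2})$, when each twist is weighted by its central value. The same holds for the analytic orders of Tate--Shafarevich groups.
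\end{abstract}

\maketitle

\section{Introduction}

Selberg proved that $\log|\zeta(1/2+it)|$ is approximately Gaussian, and Keating and Snaith \cite{KS} predicted similar laws for central values in families of $L$-functions. For the quadratic twists of an elliptic curve, the Birch--Swinnerton-Dyer conjecture turns their prediction into a description of the size of the Tate--Shafarevich group. To our knowledge, no Gaussian law for these central values has been proved unconditionally, with or without weights.

We begin by fixing the family. Let $f$ be a newform of even weight $\kappa$, level $q$ and trivial character. Its normalized Hecke eigenvalues $\lambda(n)$ are real and satisfy $|\lambda(n)|\le\tau(n)$. Put $Q=8q$. Fix a sign, and a reduced class $a \bmod Q$ with $a\equiv1\pmod4$. Let $\DD$ be the set of squarefree $d\equiv a\pmod Q$ of the given sign, and write $\chi_d=\leg{d}{\cdot}$. The function
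\[
L(s,f\otimes\chi_d)=\sum_n\frac{\lambda(n)\chi_d(n)}{n^s}
\]
has conductor $qd^2$, and its root number is the same for all $d\in\DD$. We assume that this root number is $+1$. It is known that
\[
L_d:=L(1/2,f\otimes\chi_d)\ge0;
\]
see \cite{Guo}.

The Keating--Snaith conjecture says that for $|d|\asymp X$ the numbers $\log L_d$ are Gaussian with mean $-\frac12\log\log X$ and variance $\log\log X$. For elliptic curves, Radziwi{\l\l} and Soundararajan \cite{RS1} proved that the upper tail is at most the predicted one. On the Generalized Riemann Hypothesis (GRH) they obtained a quarter of the predicted lower bound \cite{RS2}.

The full conjecture implies that $L_d\ne0$ for almost all $d$. One can separate the question of size from that of vanishing by using $L$-values as weights. Weighted central limit theorems were proved by Fazzari \cite{Fa} for $\zeta$, on the Riemann Hypothesis, and by Bui, Evans, Lester and Pratt \cite{BELP} for Dirichlet $L$-functions. For quadratic twists the natural input would be a mollified second moment, which is available on GRH \cite{LR}. The plain second moment was evaluated on GRH by Soundararajan and Young \cite{SY} and unconditionally by Li \cite{Li}. It already lies at the limit of the quadratic large sieve, so there is no room for a mollifier of useful length. We prove the weighted law in spite of this.

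Let $F\ge0$ be a nonzero smooth function with compact support in $(0,\infty)$. For large $X$, define a probability measure on $\DD$ by
\[
\mu(\mathcal A)=\sum_{d\in\mathcal A}L_d\,F\Big(\frac{|d|}X\Big)\Big/\sum_{d\in\DD}L_d\,F\Big(\frac{|d|}X\Big).
\]
Write $\Psi(V)=(2\pi)^{-1/2}\int_V^\infty e^{-t^2/2}\,dt$. Our main result also allows an additive function of $d$.

\begin{thm}\label{thm:main}
Let $\theta$ be a bounded real function on the primes, and put
\[
\mathfrak m=\tfrac12\log\log X+\sum_{p\le X}\frac{\theta(p)}p,\qquad
\mathfrak s=\Big(\log\log X+\sum_{p\le X}\frac{\theta(p)^2}p\Big)^{1/2}.
\]
Then, uniformly for real $V$,
\[
\mu\Big(\log L_d+\sum_{p\mid d}\theta(p)\ge\mathfrak m+V\mathfrak s\Big)=\Psi(V)+O\Big(\frac1{\sqrt{\log\log X}}\Big).
\]
The implied constant depends only on $f$, $\DD$, $F$ and $\sup|\theta|$.
\end{thm}

Suppose that $f$ is attached to an elliptic curve $E/\mathbb Q$, and let $E_d$ be the twist of $E$ by $d$. When $L_d\ne0$, the Birch--Swinnerton-Dyer formula predicts that the Tate--Shafarevich group of $E_d$ has order
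\[
\mathcal S(E_d)=\frac{L_d\,|E_d(\mathbb Q)_{\rm tors}|^2}{\Omega(E_d)\,\mathrm{Tam}(E_d)}.
\]
For $\sigma\in\mathrm{Gal}(\mathbb Q(E[2])/\mathbb Q)$, let $c(\sigma)$ be the number of points of $E[2]$ fixed by $\sigma$. Let $m_j$ be the average of $(\log c(\sigma))^j$.

\begin{cor}\label{cor:sha}
For every elliptic curve $E/\mathbb Q$, uniformly for real $V$,
\[
\mu\left(\frac{\log\big(\mathcal S(E_d)/\sqrt{|d|}\big)-(\frac12-m_1)\log\log X}{\sqrt{(1+m_2)\log\log X}}\ge V\right)=\Psi(V)+O\Big(\frac1{\sqrt{\log\log X}}\Big).
\]
\end{cor}

\begin{proof}
The torsion is bounded, $\Omega(E_d)\asymp|d|^{-1/2}$, and $\mathrm{Tam}(E_d)\asymp\prod_{p\mid d}c(\mathrm{Frob}_p)$; see \cite[Section 1]{RS1}. Apply Theorem \ref{thm:main} with $\theta(p)=-\log c(\mathrm{Frob}_p)$ for $p\nmid Q$, and use the Chebotarev density theorem. Bounded changes in the variable, its mean or its variance are absorbed by the error term.
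\end{proof}

\begin{remark}
The error term is of the same order as the effect of adding a constant to $\mathfrak m$. For comparison, Selberg's error term for $\log|\zeta(1/2+it)|$ is $(\log\log\log T)^2/\sqrt{\log\log T}$ \cite{Se}. The theorem does not prove the unweighted Keating--Snaith conjecture, because $\mu$ is concentrated on a set of discriminants of density zero.
\end{remark}

\begin{remark}
Take $\theta=0$. Then $\log L_d$ lies in any given unit interval with $\mu$-probability $\ll(\log\log X)^{-1/2}$. For a large constant $u$, it lies in $[\mathfrak m,\mathfrak m+u]$ with $\mu$-probability $\gg(\log\log X)^{-1/2}$. Removing the weights gives
\[
\sum_{\substack{d\in\DD\\ L_d\ge\sqrt{\log X}}}F\Big(\frac{|d|}X\Big)\asymp\frac X{\sqrt{\log X\,\log\log X}}.
\]
\end{remark}

\section{Outline of Proof of Theorem \ref{thm:main}}

Throughout we write $J=\log X$ and $\LL=\log\log X$. For this outline take $\theta=0$, and let
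\[
P\approx\sum_{p\le X^\delta}\frac{\lambda(p)\chi_d(p)}{\sqrt p},\qquad e^{Z}=J^{1/2}L_d\,e^{-P}.
\]
The twisted first moment shows that under $\mu$ the sum $P$ is Gaussian with mean and variance $\LL$. It remains to show that $Z$ is usually bounded. The difficulty is the $\mu$-average of $e^Z$, since this is the mollified second moment $J^{1/2}X^{-1}\sum_dL_d^2e^{-P}$.

We cut the approximate functional equation according to the distance from its end. For $U=J/e,J/e^2,\dots$, let $\BB_U$ be the part in which $\log(X/n)\asymp U$. Poisson summation evaluates the mean of $\BB_U^2$ against any Dirichlet polynomial of length $e^{cU}$. So $\BB_U$ can be mollified at the primes below about $e^{cU}$, and its mollified mean square is about $U^{-1/2}$.

The remaining part of $e^{-P}$ is too long to average, so we bound it pointwise. Under $\mu$, the primes above $e^{cU}$ contribute about $\log(J/U)$ to $P$. We keep only those $d$ for which they contribute at least three quarters of this, up to a constant. Since $L_d\ge0$, the first moment is enough to discard the other $d$. The piece $\BB_U$ then contributes about
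\[
J^{1/2}\cdot U^{-1/2}\cdot(U/J)^{3/4}=(U/J)^{1/4},
\]
and these bounds form a geometric series. As in \cite{Li} and \cite{Zh}, the last range contains few dyadic blocks and is handled by a large sieve bound without logarithmic loss. The table summarizes the argument.
\[
\begin{array}{|c|c|c|}
\hline
\text{range of }n&\text{average over }d&\text{primes bounded pointwise}\\
\hline
\log(X/n)\asymp U\ge J^{1/20}&\text{Poisson summation}&p>e^{cU}\\
\hline
\log(X/n)\le J^{1/20}&\text{large sieve}&\text{all}\\
\hline
\end{array}
\]

To reach the error term $\LL^{-1/2}$, we prove every estimate with $P$ confined to a unit interval. The use of blocks of primes and truncated exponentials comes from Harper \cite{Ha} and Radziwi{\l\l}--Soundararajan \cite{RS1}. Restricting the partial sums of $P$ by a barrier is a device used for $\zeta$ by Arguin, Bourgade and Radziwi{\l\l} \cite{ABR}.

\section{Preliminary Results}

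The letter $C$ denotes a constant that may change from line to line, and $\sum^*$ is a sum over squarefree integers. We write $n\sim N$ for $N\le n<2N$, and
\[
\langle G\rangle=\frac1X\sum_{d\in\DD}G(d)F\Big(\frac{|d|}X\Big).
\]

Put
\[
\gamma(s)=\Big(\frac{\sqrt q}{2\pi}\Big)^s\frac{\Gamma(s+\kappa/2)}{\Gamma(\kappa/2)},\qquad W(x)=\frac1{2\pi i}\int_{(1)}\gamma(s)x^{-s}\frac{ds}s.
\]
For a completely multiplicative $\chi$ with $|\chi|\le1$, let
\[
L_p(s,\chi)=\sum_{j\ge0}\frac{\lambda(p^j)\chi(p)^j}{p^{j(1/2+s)}}
\]
and
\begin{equation}\label{eq:S}
S(y,\chi)=2\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}W\Big(\frac ny\Big)=\frac1{\pi i}\int_{(1)}\prod_pL_p(s,\chi)\,\gamma(s)y^s\frac{ds}s.
\end{equation}
The approximate functional equation \cite[Theorem 5.3]{IK} states that $L_d=S(|d|,\chi_d)$ for $d\in\DD$.

The functions $L(1+s,\mathrm{sym}^2f)$ and $sL(1+s,f\times f)$ are entire, have polynomial growth in vertical strips, and do not vanish at $s=0$. By the prime number theorem for $L(s,f\times f)$,
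\[
\sum_{p\le z}\frac{\lambda(p)^2}p=\log\log z+c_f+o(1).
\]
For $p\nmid q$ we have $\lambda(p^2)=\lambda(p)^2-1$, and for $\re s\ge0$ we have $|p^{-s}-1|\le\min(2,|s|\log p)$. Hence, for $\re s\ge0$ and $z\ge3$,
\begin{equation}\label{eq:primes}
\Big|\sum_{p\le z}\frac{\lambda(p)^2}{p^{1+s}}-\log\log z\Big|+\Big|\sum_{p\le z}\frac{\lambda(p^2)}{p^{1+s}}\Big|\ll\log(2+|s|\log z).
\end{equation}

We use the following sharp form of Heath-Brown's inequality \cite{HB}, due to Jiang, Lau and Tang \cite[Theorem 1.1]{JLT}.

\begin{lemma}[Quadratic large sieve]\label{lem:sieve}
For $M,N\ge1$ and any complex numbers $a_n$,
\[
\sumstar_{m\sim M}\Big|\sumstar_{\substack{n\sim N\\2\nmid n}}a_n\leg mn\Big|^2\le25(M+N)\sumstar_{\substack{n\sim N\\2\nmid n}}|a_n|^2.
\]
\end{lemma}

For a character $\psi\bmod Q$ and a squarefree integer $k$, put
\[
D_\psi(w,k)=\sum_{(n,Q)=1}\frac{\lambda(n)\psi(n)}{n^w}\leg kn.
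\]

\begin{lemma}\label{lem:meansquare}
For $x\ge1$ and $1/2\le\re w\le2$,
\[
\sumstar_{0<|k|\le x}|D_\psi(w,k)|^2\ll x(\log2x)^C(1+|w|)^C.
\]
\end{lemma}

\begin{proof}
Let $|b(n)|\le\tau(n)$. Write $n$ as a squarefree number times a square, and apply Minkowski's inequality to the square. Lemma \ref{lem:sieve} gives
\begin{equation}\label{eq:allsieve}
\sumstar_{0<|k|\le x}\Big|\sum_{\substack{n\sim N\\2\nmid n}}\frac{b(n)}{\sqrt n}\leg kn\Big|^2\ll(x+N)(\log2xN)^C.
\end{equation}
Up to Euler factors at $p\mid Q$, the function $D_\psi(w,k)$ is the $L$-function of a newform of level $\ll k^2$. On $\re w=1/2$ we apply its approximate functional equation \cite[Theorem 5.3]{IK} and split both sums into ranges $n\sim N$. We write the cutoff as a Mellin integral, on the line $1/\log 3x$ if $N\le x$ and on the line $1$ otherwise. The part of $n$ composed of primes dividing $Q$ is summed trivially. Then \eqref{eq:allsieve} gives the claim on $\re w=1/2$. The Phragm\'en--Lindel\"of principle, applied to the vector $(D_\psi(w,k))_k$, extends it to the strip.
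\end{proof}

The next lemma controls the end of the approximate functional equation.

\begin{lemma}\label{lem:tail}
For $U\ge\LL$ we have $\big\langle|L_d-S(|d|e^{-U},\chi_d)|^2\big\rangle\ll U^4\LL^C$.
\end{lemma}

\begin{proof}
If $p\nmid dQ$ and $x=p^{-1/2-s}$, then
\[
L_p(s,\chi_d)=\frac{1+x^2}{(1+x^2)^2-\lambda(p)^2x^2}\Big(1+\frac{\lambda(p)\chi_d(p)x}{1+x^2}\Big).
\]
By \eqref{eq:S}, the difference in the lemma therefore equals
\[
\frac1{\pi i}\int_{(1)}\Xi_d(s)\sumstar_{(m,Q)=1}\frac{\lambda(m)b_s(m)\chi_d(m)}{m^{1/2+s}}\,\gamma(s)|d|^s\frac{1-e^{-Us}}s\,ds.
\]
Here $b_s(m)=\prod_{p\mid m}(1+p^{-1-2s})^{-1}$ and
\[
\Xi_d(s)=\frac{L^{(dQ)}(1+2s,\mathrm{sym}^2f)}{\zeta^{(dQ)}(2+4s)}\prod_{p\mid Q}L_p(s,\chi_d),
\]
where the superscript removes the Euler factors at $p\mid dQ$. Split the sum into ranges $m\sim M$.

For $M\le X$, move the line to $\re s=-1/U$. Every positive integer $n\ll X$ satisfies $\sum_{p\mid n}p^{-1+2/U}\ll\log\LL$, as one sees by separating $p\le J$ from $p>J$. So on this line $b_s(m)\ll\LL^C$ and $\Xi_d(s)\ll\LL^C(1+|s|)^C$. By Lemma \ref{lem:sieve} and the bound $\sum_{m\sim M}\lambda(m)^2\ll M$, the range has root mean square $\ll U\LL^C(M/X)^{1/U}$.

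For $M>X$, stay on $\re s=1$. The root mean square is then $\ll(X/M)^{1/2}$. Summing over $M$ gives a root mean square $\ll U^2\LL^C$.
\end{proof}

For odd $n$, let $\epsilon_n$ be $1$ or $i$ according as $n\equiv1$ or $3\pmod4$, and put
\[
G_k(n)=\epsilon_n^{-1}\sum_{x\bmod n}\leg xne\Big(\frac{kx}n\Big).
\]

\begin{lemma}[Poisson summation]\label{lem:poisson}
Let $\varphi$ be smooth with compact support, and let $(n,Q)=1$. Then
\[
\sum_{m\equiv a'\bmod Q}\leg mn\varphi(m)=\frac{\epsilon_n}{Qn}\leg Qn\sum_{k\in\mathbb Z}e\Big(\frac{ka'\bar n}Q\Big)G_k(n)\,\hat\varphi\Big(\frac k{Qn}\Big).
\]
The function $G_k$ is multiplicative. We have $G_0(n)=\phi(n)$ if $n$ is a square and $G_0(n)=0$ otherwise. If $k\ne0$ and $p^v\,\|\,k$, then
\[
G_k(p)=\leg kp\sqrt p,\qquad G_k(p^2)=-p\ \text{ if }v=1,\qquad G_k(p^j)=0\ \text{ if }j\ge v+2.
\]
\end{lemma}

The formula is Poisson summation modulo $Qn$. The properties of $G_k$ are contained in \cite[Lemma 2.3]{So}.

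Our main terms are expressed through a random model. Let $\X$ be a completely multiplicative function whose values at the primes are independent. For $p\nmid Q$, the value $\X(p)$ is $0$ with probability $1/(p+1)$, and is otherwise $\pm1$ with equal probabilities. For $p\mid Q$, it is the common value of $\chi_d(p)$ for $d\in\DD$. Put $c_0=Q^{-1}\prod_{p\nmid Q}(1-p^{-2})$. The proof of the next lemma follows \cite[Section 3]{SY}, with Lemma \ref{lem:meansquare} in place of GRH.

\begin{lemma}\label{lem:twisted}
Let $r\in\{0,1,2\}$, let $0\le U_1,\dots,U_r\le J$, and let $(\ell,Q)=1$. Put $N_i=Xe^{-U_i}$ and $N=\prod_{i\le r}N_i$. Then
\begin{align*}
\Big\langle\chi_d(\ell)\prod_{i\le r}S(|d|e^{-U_i},\chi_d)\Big\rangle
={}&c_0\int_0^\infty F(x)\,\E\Big[\X(\ell)\prod_{i\le r}S(xN_i,\X)\Big]dx\\
&+O\Big(\ell^2J^C\Big(\frac N{X^2}\Big)^{1/8}\Big).
\end{align*}
\end{lemma}

\begin{proof}
We estimate $X$ times the left side. Detect squarefree $d$ by summing the M\"obius function over $b$ with $d=b^2m$, where $(b,Q)=1$. Let $H=(X^2/N)^{1/4}$.

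\emph{Terms with $b>H$.} Write $d=b_1^2k$ with $k$ squarefree, so that $b\mid b_1$. Move the integral in \eqref{eq:S} to $\re s=1/J$. There the continued Euler product is $\ll\tau(b_1)^C|D_{\psi_0}(1/2+s,k)|$, where $\psi_0$ is principal. By Lemma \ref{lem:meansquare}, these terms contribute
\[
\ll XJ^C\sum_{b_1>H}\frac{\tau(b_1)^C}{b_1^2}\ll XJ^CH^{-1/2}.
\]

For $b\le H$, open the sums $S$. The primes dividing $Q$ give Euler factors that do not depend on $d$. Let $n_i$ be the remaining parts of the variables, and put $n=\ell n_1\cdots n_r$. Only terms with $(n,b)=1$ occur. Apply Lemma \ref{lem:poisson} to the sum over $m$.

\emph{The frequency $k=0$.} Here $n$ is a square, and summing over $b\le H$ produces the factor
\[
c_0\prod_{p\mid n}\frac p{p+1}+O(H^{-1})=c_0\,\E\X(n)+O(H^{-1}).
\]
This gives the main term, with an error $O(XJ^C/H)$.

\emph{The frequencies $k\ne0$.} The factor $\epsilon_n\leg Qne(ka'\bar n/Q)$ has period $Q$ in $n$. So it is a combination of the $\psi(n)$, with $\psi\bmod Q$, whose coefficients are bounded. For $\varphi$ compactly supported in $(0,\infty)$ and $\xi,\sigma>0$,
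\[
\int_0^\infty\varphi(x)e(\pm\xi x)\,dx=\frac1{2\pi i}\int_{(\sigma)}\tilde\varphi(1-s)\Gamma(s)e^{\pm i\pi s/2}(2\pi\xi)^{-s}\,ds,
\]
where $\tilde\varphi$ is the Mellin transform. Insert this formula and the definition of $W$. Up to a bounded factor, each triple $(b,k,\psi)$ contributes the integral over $\re s=5/4$ and $\re u_i=2$ of
\begin{multline}\label{eq:dual}
\Big(\frac X{Qb^2}\Big)^{1-s}\frac{\Gamma(s)e^{\pm i\pi s/2}}{(2\pi|k|)^s}\,\ell^{s-1/2}\,\tilde F\Big(1-s+\sum_iu_i\Big)\\
\times\mathcal Z_k\prod_{i\le r}\Big(\frac{\gamma(u_i)N_i^{u_i}}{u_i}\prod_{p\mid Q}L_p(u_i,\X)\Big).
\end{multline}
Here $w_i=1+u_i-s$ and
\[
\mathcal Z_k=\sum_{(n_1\cdots n_r,bQ)=1}\frac{G_k(n)}{\sqrt n}\prod_{i\le r}\frac{\lambda(n_i)\psi(n_i)}{n_i^{w_i}}.
\]

Write $k=k_1k_2^2$ with $k_1$ squarefree, and suppose that $\re w_i\ge1/2+1/J$. We compare the Euler factors of $\mathcal Z_k$ with those of $\prod_iD_\psi(w_i,k_1)$. If $p\nmid b\ell k_2Q$, their ratio is $1+O(p^{-1-2/J})$ by Lemma \ref{lem:poisson}. At any other prime, the bound $|G_k(p^j)|\le p^j$ and the vanishing for $j\ge v_p(k)+2$ show that the ratio is $\ll(v_p(k)+2)^4p^{v_p(\ell)/2}$. Hence $\mathcal Z_k$ is holomorphic in this region, and
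\[
\mathcal Z_k\ll J^C\ell^{1/2}\tau(b\ell k_2)^C\prod_{i\le r}|D_\psi(w_i,k_1)|.
\]

Put $K_0=b^2N/X$. Move the contours to $\re w_i=1/2+1/J$ and $\re s=\sigma$, where $\sigma=3/4$ if $|k|\le K_0$ and $\sigma=5/4$ otherwise. We cross no pole, because $\re u_i>1/4$ throughout. On the new contours, for any fixed $A$, the expression \eqref{eq:dual} is
\[
\ll\ell^2J^C\tau(bk_2)^C\,\frac{\sqrt N}{K_0}\Big(\frac{K_0}{|k|}\Big)^\sigma(1+|s|)^{-A}\prod_{i\le r}\frac{|D_\psi(w_i,k_1)|}{(1+|w_i|)^A}.
\]
By Lemma \ref{lem:meansquare} and partial summation, the total over $k\ne0$ is $\ll\ell^2J^C\tau(b)^C\sqrt N$. Summing over $b\le H$ gives $O(\ell^2J^CH\sqrt N)$. With our choice of $H$, all three errors are acceptable.
\end{proof}

\section{Main Propositions}

Fix an absolute constant $\delta>0$ so small that
\begin{equation}\label{eq:delta}
600\,\delta\sum_{i>m}i^2e^{1-i}\le\frac1{20}e^{-9m/10}\qquad\text{for all }m\ge0.
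\end{equation}
Put $z_i=\exp(\delta e^{-i}J)$. Let $z_*>Q$ be a large constant, and let $I$ be the largest index with $z_I\ge z_*$. Then $z_I\ll1$ and $I=\LL+O(1)$. For $1\le i\le I$, the $i$th \emph{block} consists of the primes in $(z_i,z_{i-1}]$. With $\chi=\chi_d$ or $\chi=\X$, define
\[
P_i=\sum_{z_i<p\le z_{i-1}}\frac{\lambda(p)\chi(p)}{\sqrt p},\qquad
Y_i=P_i+\sum_{z_i<p\le z_{i-1}}\theta(p)\big(1-\chi(p^2)\big).
\]
We write $P=\sum_iP_i$, $P_{\le m}=\sum_{i\le m}P_i$ and $P_{>m}=P-P_{\le m}$, and likewise for $Y$. Thus $P_{\le m}$ involves the large primes and $P_{>m}$ the small ones.

When $L_d>0$, put $Z=\log L_d+\frac12\LL-P$. Only $O(1)$ prime factors of $d\asymp X$ lie outside the blocks, so
\begin{equation}\label{eq:YZ}
\log L_d+\sum_{p\mid d}\theta(p)=Y+Z-\tfrac12\LL+O(1).
\end{equation}
For an integer $1\le h\le\sqrt\LL$ and a real number $v$, define
\begin{align*}
\GG_h&=\big\{d:\ |P_{\le m}-m|\le h+m/4\ \text{ and }\ |Y_{\le m}|\le(h+m)^2\ \text{ for }1\le m\le I\big\},\\
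\WW_v&=\{d:\ |Y-v|\le1\}.
\end{align*}
The following three estimates hold uniformly in $V$, $v$ and $h$.

\begin{prop}\label{prop:first}
\[
\mu\big(Y\ge\mathfrak m+\tfrac12\LL+V\mathfrak s\big)=\Psi(V)+O(\LL^{-1/2}).
\]
\end{prop}

\begin{prop}\label{prop:second}
\[
\mu(\WW_v\setminus\GG_h)\ll h^{-2}\LL^{-1/2}.
\]
\end{prop}

\begin{prop}\label{prop:third}
\[
\int_{\WW_v\cap\GG_h}e^{|Z|}\,d\mu\ll e^{2h}\LL^{-1/2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:second} and \ref{prop:third} give
\begin{equation}\label{eq:joint}
\mu\big(\WW_v\cap\{|Z|\ge3h\}\big)\ll h^{-2}\LL^{-1/2}.
\end{equation}
The conditions $Y\ge y$ and $Y+Z\ge y$ can differ only if $|Y-y|\le|Z|$. By \eqref{eq:YZ} and Proposition \ref{prop:first}, it is enough to show that this event has measure $O(\LL^{-1/2})$, uniformly in $y$.

The part with $|Z|<3$ is covered by Proposition \ref{prop:first}. Let $h$ run over the powers of $2$ up to $\sqrt\LL$, the largest being $h_1$. The part with $3h\le|Z|<6h$ lies in $O(h)$ sets $\WW_v$. By \eqref{eq:joint} it has measure $\ll h^{-1}\LL^{-1/2}$, and we may sum over $h$.

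Finally, Proposition \ref{prop:first} gives $|Y|\le C\LL$ outside a set of measure $O(\LL^{-1/2})$. Covering this range by $O(\LL)$ sets $\WW_v$, we obtain
\[
\mu(|Z|\ge3h_1)\ll\LL^{-1/2}+\LL\cdot h_1^{-2}\LL^{-1/2}\ll\LL^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:first}}

\subsection{Admissible polynomials}
Let $0\le m\le I$. We call $G$ \emph{$m$-admissible} if it is a real polynomial in the $P_i$ and $Y_i$ with $i>m$, its degree in the pair $(P_i,Y_i)$ is at most $100i^2$, and the absolute values of its coefficients sum to at most $J^C$.

Multiplying out gives $G=\sum_{(\ell,Q)=1}c_\ell\chi(\ell)$. The quantity $\sum|c_\ell|\ell^2$ is submultiplicative. For $P_i$ and $Y_i$ it is at most $z_{i-1}^6$, since $z_*$ is large. By \eqref{eq:delta}, an $m$-admissible $G$ therefore satisfies
\begin{equation}\label{eq:length}
\sum_\ell|c_\ell|\ell^2\le J^C\exp\Big(\frac1{20}e^{-9m/10}J\Big).
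\end{equation}
If $m=I$, then $G$ is constant and the sum is at most $J^C$.

Let $\nu_1$ be the product measure under which the law of each $\X(p)$ is multiplied by the positive density $L_p(0,\X)/\E L_p(0,\X)$.

\begin{lemma}\label{lem:firstmoment}
We have $\langle L_d\rangle\asymp1$. If $G$ is $0$-admissible, then
\[
\int G\,d\mu=\E_{\nu_1}G+O(X^{-1/20}).
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:twisted} with $r=1$ and $U_1=0$, and write its main term by means of \eqref{eq:S}. For $p\nmid Q$ and $\re s\ge-1/8$,
\[
\E L_p(s,\X)=1+\frac{\lambda(p^2)}{p^{1+2s}}+O(p^{-3/2}).
\]
So in this half-plane $\E[\X(\ell)\prod_pL_p(s,\X)]$ continues to $L(1+2s,\mathrm{sym}^2f)$ times a holomorphic function of size $O(\ell)$. Move the line to $\re s=-1/8$. The pole at $s=0$ gives
\[
\langle\chi_d(\ell)L_d\rangle=c_1\E_{\nu_1}\X(\ell)+O(\ell^2X^{-1/9}),
\]
with a constant $c_1>0$ independent of $\ell$. Now apply \eqref{eq:length}.
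\end{proof}

\subsection{Polynomial majorants}
Let $\rho_i>0$ be functions of the values $\X(p)$ in the $i$th block. Suppose that $\E\rho_i^2+\E\rho_i^{-2}\le M$ for all $i$. We then call the probability measure with density proportional to $\prod_i\rho_i$ \emph{tame}. Implied constants may depend on $M$.

The sum of $1/p$ over a block is $O(1)$. Hence, for each fixed $c$, independence gives
\begin{equation}\label{eq:expmoments}
\E e^{c|P_i|}+\E e^{c|Y_i|}+\E\prod_{z_i<p\le z_{i-1}}|L_p(s,\X)|^{c}\ll1\qquad(\re s\ge0).
\end{equation}
In particular, the restriction of $\nu_1$ to the blocks is tame.

Put $K(x)=(1+x^2)^{-1}$ and $D_i=30i^2$. We shall use the inequality
\begin{equation}\label{eq:K}
K(x+y)\le2(1+y^2)K(x).
\end{equation}

\begin{lemma}\label{lem:sandwich}
For every real $v$ there are polynomials $A_m$ in $Y_{m+1},\dots,Y_I$, for $0\le m\le I$, and polynomials $T,R$ in $Y_1,\dots,Y_I$, with the following properties.
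\begin{enumerate}
\item[(a)] Their degree in $Y_i$ is at most $D_i+4$, and the absolute values of their coefficients sum to at most $J^C$.
\item[(b)] For all real values of the variables,
\[
A_m\gg K(Y_{>m}-v),\qquad|\one_{Y\ge v}-T|\le R.
\]
\item[(c)] For every tame measure $\nu$,
\[
\E_\nu A_m\ll\Big(\frac{m+1}{\LL}\Big)^{1/2},\qquad\E_\nu R\ll\LL^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta(x)$ be the multiple of $(\sin(x/8)/x)^4$ with integral $1$. It has the form $\int_{-1/2}^{1/2}\eta_0(t)e^{itx}dt$, where $\eta_0\in C^2(\mathbb R)$ is supported in $[-1/2,1/2]$. Two integrations by parts give $\eta^{(a)}\ll K$, uniformly for $a\ge0$. Put $g=\one_{[0,\infty)}*\eta$ and $\omega=K*\eta$. Then
\[
\omega\asymp K,\qquad g-\one_{[0,\infty)}\ll K,\qquad g^{(a)},\,\omega^{(a)}\ll K\quad\text{uniformly for }a\ge1.
\]
Let $\varphi$ be $g$ or $\omega$. By Taylor's theorem and \eqref{eq:K}, for $a\ge0$ and even $D$,
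\begin{equation}\label{eq:taylor}
\varphi^{(a)}(x+y)-\sum_{b\le D}\varphi^{(a+b)}(x)\frac{y^b}{b!}\ll\frac{y^D(1+y^2)^2}{D!}\,\omega(x).
\end{equation}
Expand $\varphi(Y_{>m}-v)$ in this way in $Y_{m+1}$, then in $Y_{m+2}$, and so on, taking $D=D_i$ for $Y_i$. The result is the polynomial
\[
T_m\varphi=\sum_{\substack{0\le b_i\le D_i\\ m<i\le I}}\varphi^{(b_{m+1}+\dots+b_I)}(-v)\prod_{i>m}\frac{Y_i^{b_i}}{b_i!}.
\]
By \eqref{eq:taylor},
\begin{equation}\label{eq:telescope}
|\varphi(Y_{>m}-v)-T_m\varphi|\le\sum_{i>m}w_{m,i}\,\omega(Y_{>i}-v),
\end{equation}
where $w_{m,i}$ is the nonnegative polynomial
\[
w_{m,i}=C\,\frac{Y_i^{D_i}(1+Y_i^2)^2}{D_i!}\prod_{m<l<i}\Big((2+Y_l^2)\sum_{2b\le D_l}\frac{Y_l^{2b}}{(2b)!}\Big).
\]

Starting from $m=I$ and going downwards, define
\[
R_m=\sum_{i>m}w_{m,i}A_i,\qquad A_m=T_m\omega+R_m.
\]
Induction and \eqref{eq:telescope} give $|\varphi(Y_{>m}-v)-T_m\varphi|\le R_m$, and hence
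\begin{equation}\label{eq:Am}
\omega(Y_{>m}-v)\le A_m\le\omega(Y_{>m}-v)+2R_m.
\end{equation}
So (b) holds with $T=T_0g$ and $R=R_0+CA_0$. The polynomials $w_{m,i}$ and $A_i$ involve disjoint sets of variables, which gives the degree bound in (a). The coefficient sum of $A_m$ is at most $C^{I-m+1}$ by induction. This proves (a).

Let $\nu$ be tame. Under $\nu$ the $Y_i$ are independent. By \eqref{eq:expmoments} and the Cauchy--Schwarz inequality, $\E_\nu e^{4|Y_i|}\ll1$. Since $y^D/D!\le2^{-D}e^{2|y|}$, it follows that
\[
\E_\nu w_{m,i}\le\varepsilon_i:=C^i2^{-D_i}.
\]

Under the original measure, $Y_i$ has bounded fourth moment, and its variance is at least $1/2$ because $z_*$ is large. By the Paley--Zygmund inequality, the event $|Y_i-y|>1/2$ has probability $\gg1$, uniformly in $y$. The Cauchy--Schwarz inequality transfers this to $\nu$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pe} says that a sum of $n$ such independent variables lies in any unit interval with probability $O(n^{-1/2})$. Therefore
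\[
\E_\nu\,\omega(Y_{>m}-v)\ll(I-m+1)^{-1/2}\ll\Big(\frac{m+1}\LL\Big)^{1/2}.
\]
Put $a_m=(\LL/(m+1))^{1/2}\E_\nu A_m$. By \eqref{eq:Am} and independence,
\[
a_m\le C+2\sum_{i>m}\varepsilon_i\sqrt{i+1}\,a_i.
\]
Hence $a_m\le C\prod_i(1+2\varepsilon_i\sqrt{i+1})\ll1$. The definition of $R_0$ now gives $\E_\nu R_0\ll\LL^{-1/2}$, and (c) follows.
\end{proof}

\subsection{The law of $Y$}
The polynomials $T$ and $R$ are $0$-admissible. Lemmas \ref{lem:firstmoment} and \ref{lem:sandwich} give
\[
\mu(Y\ge v)=\nu_1(Y\ge v)+O(\LL^{-1/2}).
\]
For $p\nmid Q$,
\[
\E_{\nu_1}\X(p)=\frac{\lambda(p)}{\sqrt p}+O\Big(\frac1p\Big),\qquad\nu_1(\X(p)=0)=\frac1p+O(p^{-3/2}).
\]
So under $\nu_1$ the term of $Y$ belonging to $p$ has mean $(\lambda(p)^2+\theta(p))/p$ and variance $(\lambda(p)^2+\theta(p)^2)/p$, each up to $O(p^{-3/2})$. Its third absolute moment is $O(1/p)$. Thus $Y$ has mean $\mathfrak m+\frac12\LL+O(1)$ and variance $\mathfrak s^2+O(1)\asymp\LL$, and the third absolute moments sum to $O(\LL)$. The Berry--Esseen theorem \cite[Chapter V]{Pe} now proves Proposition \ref{prop:first}.

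\section{Proof of Proposition \ref{prop:second}}

By \eqref{eq:K} and Lemma \ref{lem:sandwich}(b), we have $\one_{\WW_v}\ll(1+Y_{\le m}^2)A_m$ for every $m$. The indicator function of $\WW_v\setminus\GG_h$ is therefore
\[
\ll\sum_{m=1}^I\left(\Big(\frac{P_{\le m}-m}{h+m/4}\Big)^{12}+\Big(\frac{Y_{\le m}}{(h+m)^2}\Big)^6\right)(1+Y_{\le m}^2)A_m.
\]
This polynomial is $0$-admissible, so by Lemma \ref{lem:firstmoment} we may average it with respect to $\nu_1$.

Under $\nu_1$ the blocks are independent, and $P_i$ and $Y_i$ have bounded exponential moments. The sum $P_{\le m}$ has mean $m+O(1)$. Hence, for each fixed $b\ge1$,
\[
\E_{\nu_1}(P_{\le m}-m)^{2b}\ll m^b,\qquad\E_{\nu_1}Y_{\le m}^{2b}\ll m^{2b}.
\]
Moreover $A_m$ is independent of the first $m$ blocks. The Cauchy--Schwarz inequality and Lemma \ref{lem:sandwich}(c) give
\[
\mu(\WW_v\setminus\GG_h)\ll X^{-1/20}+\sum_{m\ge1}\frac{m^8}{(h+m)^{12}}\Big(\frac m\LL\Big)^{1/2}\ll h^{-2}\LL^{-1/2}.
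\]

\section{Proof of Proposition \ref{prop:third}}

In this section $\one$ is the indicator function of $\WW_v\cap\GG_h$. Since $\langle L_d\rangle\asymp1$ and $e^{|Z|}\le e^{-Z}+e^Z$, it suffices to prove that
\begin{align}
J^{-1/2}\langle\one\,e^P\rangle&\ll e^{2h}\LL^{-1/2},\label{eq:lower}\\
J^{1/2}\langle\one\,e^{-P}L_d^2\rangle&\ll e^{2h}\LL^{-1/2}.\label{eq:upper}
\end{align}

\subsection{The mollifier}
Let $e_D(x)=\sum_{b\le D}x^b/b!$. For even $D$ this polynomial is positive on $\mathbb R$, and
\begin{equation}\label{eq:exp}
|e_D(x)-e^x|\le2^{-D}e^{2|x|}\le2^{-D}e^{3|x|}e^x.
\end{equation}
For $h\le m\le I$, put
\[
G_m^\pm=A_m\prod_{i>m}e_{D_i}(\pm P_i).
\]
These polynomials are positive and $m$-admissible.

On $\GG_h$ we have $|P_i|\le3i$ for $i>h$, so \eqref{eq:exp} gives $e_{D_i}(\pm P_i)\ge(1-e^{-i})e^{\pm P_i}$. On $\WW_v\cap\GG_h$ we also have $|Y_{>m}-v|\ll m^2$. Lemma \ref{lem:sandwich}(b) then yields
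\begin{equation}\label{eq:pointwise}
\one\,e^{\pm P_{>m}}\ll m^4G_m^\pm.
\end{equation}

Let $\Lambda_m(s)=\prod_{p\le z_m}L_p(s,\X)$. For $\beta\in\{0,2\}$ and $\re s\ge0$, take $\rho_i=1$ if $i\le m$, and
\[
\rho_i=e^{\pm P_i}\big(1+2^{-D_i}e^{3|P_i|}\big)\prod_{z_i<p\le z_{i-1}}|L_p(s,\X)|^\beta\qquad\text{if }i>m.
\]
By \eqref{eq:expmoments} these functions define a tame measure, uniformly in $s$. Omitting the middle factor changes $\E\rho_i$ by a factor $1+O(2^{-D_i})$. So \eqref{eq:exp} and Lemma \ref{lem:sandwich}(c) give
\begin{equation}\label{eq:modelwindow}
\E\big[G_m^\pm|\Lambda_m(s)|^\beta\big]\ll\Big(\frac m\LL\Big)^{1/2}\E\big[e^{\pm P_{>m}}|\Lambda_m(s)|^\beta\big].
\end{equation}

\subsection{Proof of \eqref{eq:lower}}
Take $m=h$. On $\GG_h$ we have $P_{\le h}\le9h/4$, and by \eqref{eq:primes} we have $\E e^{P_{>h}}\ll(e^{-h}J)^{1/2}$. Combine \eqref{eq:pointwise}, the case $r=0$ of Lemma \ref{lem:twisted}, \eqref{eq:length} and \eqref{eq:modelwindow}. This gives
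\[
\langle\one\,e^P\rangle\ll h^4e^{9h/4}\big(\E G_h^++X^{-1/20}\big)\ll h^5e^{7h/4}J^{1/2}\LL^{-1/2},
\]
which proves \eqref{eq:lower}.

\subsection{Decomposition of $L_d$}
Let $\varphi\ge0$ be smooth and supported in $[1,2]$, with integral $1$. For $1\le j\le j_0=\lfloor19\LL/20\rfloor$, put
\[
U_j=e^{-j}J,\qquad S_j(y,\chi)=\int_1^2\varphi(u)\,S(ye^{-uU_j},\chi)\,du.
\]
Let $\BB_1=S_1$ and $\BB_j=S_j-S_{j-1}$ for $j\ge2$. Evaluating these at $(|d|,\chi_d)$, we have
\begin{equation}\label{eq:split}
L_d=\sum_{j\le j_0}\BB_j+\BB_*,\qquad\BB_*=L_d-S_{j_0}.
\end{equation}

Put $\Phi(s)=\int\varphi(u)e^{-us}du$. The function $\BB_j(y,\chi)$ is given by the integral in \eqref{eq:S} with $1/s$ replaced by $k_j(s)$, where
\[
k_1(s)=\frac{\Phi(U_1s)}s,\qquad k_j(s)=\frac{\Phi(U_js)-\Phi(eU_js)}s\quad(j\ge2).
\]
On the line $\re s=1/J$, for any fixed $A$,
\begin{equation}\label{eq:kernel}
k_j(s)\ll U_j(1+U_j|s|)^{-A}.
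\end{equation}

\subsection{Bound of $\BB_j$}

\begin{lemma}\label{lem:model}
Let $j\le j_0$, $\max(h,j)\le m\le I$ and $y\asymp X$. Then
\[
\E\big[G_m^-\,\BB_j(y,\X)^2\big]\ll j\,U_j(\log z_m)^{-3/2}\Big(\frac m\LL\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $U=U_j$ and $z=z_m$, so that $\log z\le U$. The polynomial $G_m^-$ depends only on the primes up to $z$. So the expectation equals
\[
\frac1{(\pi i)^2}\iint\E\big[G_m^-\Lambda_m(s_1)\Lambda_m(s_2)\big]\,\Pi(s_1,s_2)\prod_{i=1,2}\gamma(s_i)y^{s_i}k_j(s_i)\,ds_1\,ds_2,
\]
where
\begin{align*}
\Pi(s_1,s_2)&=\prod_{p>z}\E\big[L_p(s_1,\X)L_p(s_2,\X)\big]\\
&=\prod_{p>z}\Big(1+\frac{\lambda(p)^2}{p^{1+s_1+s_2}}+\frac{\lambda(p^2)}{p^{1+2s_1}}+\frac{\lambda(p^2)}{p^{1+2s_2}}+O(p^{-2})\Big).
\end{align*}
The product converges absolutely for $\re s_i>0$, so we may take $\re s_i=1/J$. Compare it with
\[
L(1+s_1+s_2,f\times f)\,L(1+2s_1,\mathrm{sym}^2f)\,L(1+2s_2,\mathrm{sym}^2f),
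\]
and remove the primes up to $z$ using \eqref{eq:primes}. This gives
\[
\Pi(s_1,s_2)\ll\frac{(1+U|s_1|)^C(1+U|s_2|)^C}{|s_1+s_2|\log z}.
\]

Since $G_m^-\ge0$, we may replace $|\Lambda_m(s_1)\Lambda_m(s_2)|$ by $|\Lambda_m(s_1)|^2+|\Lambda_m(s_2)|^2$. Uniformly in $s_1$,
\[
\int_{(1/J)}\frac{(1+U|s_2|)^{-2}}{|s_1+s_2|}\,|ds_2|\ll1+\log\frac JU\ll j.
\]
By \eqref{eq:kernel} and symmetry, the expectation is therefore
\begin{equation}\label{eq:reduced}
\ll\frac{jU^2}{\log z}\int_{(1/J)}(1+U|s|)^{-A}\,\E\big[G_m^-|\Lambda_m(s)|^2\big]\,|ds|
\end{equation}
for any fixed $A$.

For $z_I<p\le z$, the factor of $\E[e^{-P_{>m}}|\Lambda_m(s)|^2]$ at $p$ is
\[
1+\frac{\lambda(p)^2}{2p}-2\re\frac{\lambda(p)^2}{p^{1+s}}+\frac{\lambda(p)^2}{p^{1+2/J}}+2\re\frac{\lambda(p^2)}{p^{1+2s}}+O(p^{-3/2}).
\]
By \eqref{eq:primes}, the whole product is $\ll(\log z)^{-1/2}(1+U|s|)^C$. Insert this and \eqref{eq:modelwindow} into \eqref{eq:reduced}. The remaining integral is $O(1/U)$, and the lemma follows.
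\end{proof}

For $j\le j_0$ we choose
\[
m=\min\big(I,\ \lceil10j/9\rceil+h\big).
\]
By \eqref{eq:length} and the remark after it, the polynomial $G_m^-$ satisfies $\sum|c_\ell|\ell^2\le J^Ce^{U_j/20}$. When $\BB_j^2$ is expanded, every term has the form treated in Lemma \ref{lem:twisted}, with $r=2$ and $N\le X^2e^{-2U_j}$. Hence
\[
\langle G_m^-\BB_j^2\rangle=c_0\int_0^\infty F(x)\,\E\big[G_m^-\BB_j(xX,\X)^2\big]dx+O\big(J^Ce^{-U_j/5}\big).
\]
The error is $O(J^{-10})$, because $U_j\ge J^{1/20}$.

On $\GG_h$ we have $e^{-P_{\le m}}\le e^{h-3m/4}$. Recall that $U_j=e^{-j}J$ and $\log z_m=\delta e^{-m}J$. Then \eqref{eq:pointwise} and Lemma \ref{lem:model} give
\begin{equation}\label{eq:Bj}
\begin{aligned}
J^{1/2}\langle\one\,e^{-P}\BB_j^2\rangle&\ll m^6e^{h+3m/4-j}\LL^{-1/2}\\
&\ll(h+j)^6e^{7h/4-j/6}\LL^{-1/2}\ll e^{2h-j/7}\LL^{-1/2}.
\end{aligned}
\end{equation}

\subsection{Bound of $\BB_*$}
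Since $U_{j_0}\asymp J^{1/20}$, Lemma \ref{lem:tail} gives $\langle\BB_*^2\rangle\ll J^{1/5}\LL^C$. On $\GG_h$ we have $e^{-P}\le e^{h-3I/4}\ll e^hJ^{-3/4}$. Therefore
\begin{equation}\label{eq:Bstar}
J^{1/2}\langle\one\,e^{-P}\BB_*^2\rangle\ll e^hJ^{-1/20}\LL^C\ll e^h\LL^{-1/2}.
\end{equation}
Apply Minkowski's inequality to \eqref{eq:split}, and use \eqref{eq:Bj} and \eqref{eq:Bstar}. The series $\sum_je^{-j/14}$ converges, so we obtain \eqref{eq:upper}. This completes the proof of Proposition \ref{prop:third}.

\end{document}
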